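\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\def\bar{\overline}
\def\sub{\subseteq}
\def\a{{\mathfrak a}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\s{{\mathfrak s}}
\def\so{{\mathfrak{so}}}
\def\sp{{\mathfrak{sp}}}
\def\GL{\mathrm{GL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\OO{\mathrm{O}}
\def\O{{\mathbb O}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rank}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
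\def\Quant{\operatorname{Quant}}

\title{On quantizations of nilpotent orbit closures in classical Lie algebras of odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification. Primary 17B35, 17B50. Secondary 17B08, 53D55.}

\begin{document}

\begin{abstract}
The Hamiltonian quantizations of a nilpotent orbit closure correspond to the invariant ideals of the enveloping algebra whose associated graded ideal is the ideal of the closure. In positive characteristic they have been classified for general linear groups. We classify them for every nilpotent orbit of an orthogonal or symplectic group in every odd characteristic, whether or not the closure is normal. They form the quotient of an explicit vector space by a product of hyperoctahedral groups. For the special orthogonal groups we obtain the classification for all orbits which are not very even.
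\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive algebraic group over an algebraically closed field $k$, let $\g$ be its Lie algebra, and let $X \sub \g^*$ be the closure of a nilpotent orbit, with vanishing ideal $I \sub S(\g)$. A {\em Hamiltonian quantization} of $X$ is a filtered $G$-algebra deforming $k[X]$, together with a quantum comoment map from the enveloping algebra $U(\g)$. This map is necessarily surjective. Passing to its kernel identifies the isomorphism classes of Hamiltonian quantizations with
$$
\Quant^G X := \{ J \mid J \text{ is a $G$-stable ideal of } U(\g) \text{ with } \gr J = I\}.
$$
For $k=\C$ and $G$ connected these are completely prime primitive ideals. The best known example is the ideal attached to the minimal orbit by Joseph \cite{Jo}. When $X$ is normal they were classified by Losev \cite{Lo}, as a special case of his theorem on conical symplectic singularities.

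That theorem depends on birational geometry and on vanishing theorems in characteristic zero, and much less is known in characteristic $p>0$. The study of quantizations in this setting was begun by Bezrukavnikov--Kaledin \cite{BK}. A relationship between quantizations of orbit closures and one-dimensional modules for modular finite $W$-algebras was proposed by Premet--Topley in \cite[Remark~5.8]{PT2}; see \cite{GTW2} for parabolic induction for these algebras. Ambrosio--Topley--Westaway \cite{ATW} recently determined $\Quant^G X$ for $G = \GL_N$ and all $p$, and proved that Joseph's ideal exists and is unique in the other types in good characteristic. Their argument for $\GL_N$ uses Donkin's theorem \cite{Do} that $X$ is normal, which fails for the other classical groups. Outside type {\sf A}, the classification problem has remained open for general orbits. In this paper we solve it for the orthogonal and symplectic groups.

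To state the result, suppose that $p \neq 2$ and that $G$ is $\OO(V)$ or $\Sp(V)$. Let $\O$ be the nilpotent $G$-orbit of Jordan type $\lambda$, and let $c_1 \ge \dots \ge c_\ell > 0$ be the column lengths of $\lambda$. We call an integer $i \ge 0$ {\em orthogonal} if $i$ is even and $G = \OO(V)$, or if $i$ is odd and $G = \Sp(V)$. Otherwise we call $i$ {\em symplectic}. Set
$$
B := \{ i \mid 1 \le i < \ell,\ i \text{ is orthogonal and } c_i = c_{i+1}\},
$$
and let $b(c)$ be the number of $i \in B$ with $c_i = c$. Let $W_\lambda = \prod_c W({\sf B}_{b(c)})$ act on $k^B$ by changing signs and permuting the coordinates $a_i$ which have the same $c_i$.

\begin{theorem} \label{T:main}
Let $p \ne 2$, let $G$ be $\OO(V)$ or $\Sp(V)$, and let $X$ be the closure of the nilpotent $G$-orbit of Jordan type $\lambda$. There is a bijection
$$
k^B / W_\lambda \longrightarrow \Quant^G X, \qquad a \mapsto J(a).
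$$
The ideal $J(a)$ has the central character $\gamma(a)$ given in \S\ref{ss:central}.
\end{theorem}

For example, the closure of the orbit $(3,2,2)$ in $\so_7$ has exactly one quantization in each characteristic other than $2$. Its normalization over $\C$ has a one-parameter family of them.

The connected group $\SO(V)$ occasionally allows one further parameter. We say that $\lambda$ is {\em Pfaffian} if $G=\OO(V)$ and $\lambda = (m^{2h}, r_1, r_2)$, where $h \ge 0$, the part $m$ is even, the parts $r_1, r_2$ are odd, and $m > r_1 \ge r_2$. In that case $q := (r_1-r_2)/2$ is equal to $b(2h+1)$. We let $W_\lambda^\circ$ be the group acting on $k^{|B|+1}$ which is obtained from $W_\lambda$ by replacing the factor $W({\sf B}_q)$ with $W({\sf D}_{q+1})$.

\begin{theorem} \label{T:SO}
Let $p \neq 2$, let $G = \OO(V)$, and suppose that $\lambda$ has an odd part.
\begin{enumerate}
\item[{\em (a)}] If $\lambda$ is not Pfaffian, then $\Quant^{\SO(V)} X = \Quant^{G} X$.
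\item[{\em (b)}] If $\lambda$ is Pfaffian, then there is a bijection $k^{|B|+1}/W_\lambda^\circ \to \Quant^{\SO(V)} X$.
\end{enumerate}
\end{theorem}

Thus the problem studied in \cite{ATW} is settled in all good characteristics in types {\sf B} and {\sf C}, and in type {\sf D} for all orbits which are not very even. For very even $\lambda$, Theorem~\ref{T:main} deals with the union of the two $\SO(V)$-orbit closures. We do not classify the quantizations of a single one of them. We allow $p=0$ throughout because the proof passes through this case. For $k = \C$ and $X$ normal the classification is already contained in \cite{Lo}.

We now outline the proof, which makes no use of finite $W$-algebras. The set $\Quant^G X$ embeds in the space $T$ of invariant first order deformations of $X$. In Theorem~\ref{T:tangent} we show that $\dim T \le |B|$. The computation at a point of $\O$ is a version of the work of Premet--Topley on centralizers \cite{PT1}. We add an obstruction which removes one deformation for each non-normal degeneration of $\O$.

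Next, Theorem~\ref{T:integral} shows that the equations of $X$ lift to characteristic zero. Its proof applies Donkin's method \cite{Do} to the construction of Kraft--Procesi \cite{KP}, which was studied in odd characteristic by Xiao--Shu \cite{XS}. In characteristic zero R.~Brylinski \cite{Bry} quantized this construction, obtaining one quantization for each orbit. We introduce parameters by replacing some of its factors with twisted differential operators on Lagrangian Grassmannians, and we prove that the resulting family has good reduction.

This gives a finite morphism $k^B \to T$, which is surjective for reasons of dimension. Finite morphisms are used in this way in \cite[Theorem~5]{PT1} and, together with central characters, in \cite{GTW1}.

Section~\ref{S:prelim} contains notation and background. The upper bound is proved in \S\ref{S:tangent} and the lifting theorem in \S\ref{S:KP}. The family is constructed in \S\ref{S:family}, and \S\ref{S:proof} contains the proofs of the main theorems.

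\section{Classical groups, good filtrations, central characters and quantizations} \label{S:prelim}

\subsection{Classical groups and nilpotent orbits} \label{ss:orbits}
From now on $p \neq 2$. For a space $V$ with a nondegenerate symmetric or alternating form $\langle\cdot\,,\cdot\rangle$, we write $G(V)$ for the isometry group and $\g(V)$ for its Lie algebra. Adjoints are denoted by $y^*$. We put $G = G(V)$ and identify $\g$ with $\g^*$ using $(x,y) = \frac12\tr(xy)$, so that $S := S(\g) = k[\g]$.

We use the following facts from \cite[\S\S1--3]{Ja2}. Nilpotent $G$-orbits are determined by their Jordan types and are stable under scaling. If $G = \OO(V)$ and $\lambda$ has an odd part, then $\O$ is a single $\SO(V)$-orbit. Centralizers are smooth, and $T_e\O = [\g,e] = (\g^e)^\perp$ for $e \in \O$. There is an orthogonal decomposition
\begin{equation} \label{e:normal}
V = \bigoplus_m M_m \otimes k[t]/(t^m), \qquad \langle u t^i, v t^j \rangle = (-1)^j \delta_{i+j,m-1}\, (u,v)_m ,
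\end{equation}
in which $e$ acts as $t$ and $(\cdot\,,\cdot)_m$ is a nondegenerate form on $M_m$.

For $x \in \g$ the form $\langle x^i \cdot\,,\cdot\rangle$ is symmetric if $i$ is orthogonal and alternating if $i$ is symplectic. In particular, orthogonal parts of $\lambda$ have even multiplicity. Put $n_i = c_{i+1} + \dots + c_\ell = \rk e^i$. By \cite{He} we have
\begin{equation} \label{e:closure}
X = \{x \in \g \mid \rk x^i \le n_i \text{ for all } i\}.
\end{equation}

For a part $m$ of $\lambda$, let $m'$ be the largest part smaller than $m$, or $0$ if there is none. We call $m$ {\em branching} if both $m$ and $m'$ are orthogonal. The number $b(c_m)$ counts the orthogonal $i$ with $m' < i < m$. Hence
\begin{equation} \label{e:count}
b(c_m) = \begin{cases} (m-m')/2 - 1 & \text{if $m$ is branching,} \\ \lfloor (m-m')/2 \rfloor & \text{otherwise.} \end{cases}
\end{equation}
Branching parts correspond to the minimal degenerations of type (e) in \cite{KP}. So if $p=0$, if $\lambda$ has no branching part and if $X$ is irreducible, then $X$ is normal \cite[Theorem~16.2]{KP}.

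To treat both theorems at once, we let $(\Gamma, \a, W)$ denote either $(G, k^B, W_\lambda)$ or, when $\lambda$ is Pfaffian, $(\SO(V), k^{|B|+1}, W^\circ_\lambda)$. We call the latter the {\em Pfaffian case}. As $p \ne 2$, the ring $k[\a]^W$ is a polynomial ring with the usual degrees. We write $b_d$ for the number of these degrees which are equal to $d$.

\subsection{Good filtrations} \label{ss:good}
We call a module for a reductive group $L$ {\em good} if it has a good filtration as an $L^\circ$-module. All our component groups are $2$-groups, so they cause no difficulty. We refer to \cite[II.4, II.A]{Ja1} and \cite[\S1]{Do} for the following facts.

A module $N$ is good if and only if $H^i(L^\circ, N \otimes \nabla) = 0$ for all $i>0$ and all dual Weyl modules $\nabla$. Good modules are closed under extensions, direct summands and tensor products. A surjection with good kernel remains surjective on invariants. If $N$ is good for $L_1 \times L_2$, then $N^{L_1}$ is good for $L_2$. If $N$ is good and $\pi$ is a saturated set of dominant weights, then the largest submodule $O_\pi(N)$ whose composition factors have highest weights in $\pi$ is good.

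The $\GL(V) \times \GL(V')$-module $S(V \otimes V')$ has the Cauchy filtration \cite{ABW}. Its factors are $\nabla(\nu) \otimes \nabla(\nu)$, for the partitions $\nu$ with at most $\min(\dim V, \dim V')$ parts. Restriction from $\GL(V)$ to $G(V)$ preserves good modules \cite{Bru}. It follows that $S(\g(V))$, being a summand of $S(V \otimes V)$, is good.

\subsection{Central characters} \label{ss:central}
For $\gamma \in k^{\lfloor n_0/2 \rfloor}$ and $z \in U(\g)^\Gamma$, let $f_z(\gamma)$ be the scalar by which $z$ acts on the Verma module of highest weight $\gamma - \rho$, in the standard coordinates. An ideal has {\em central character} $\gamma$ if it contains every $z - f_z(\gamma)$.

The {\em string} of length $c$ and centre $a$ is $(a + \frac{c-1}{2}, a + \frac{c-3}{2}, \dots, a - \frac{c-1}{2})$. We say that the column $j$ is {\em free} if neither $j-1$ nor $j$ lies in $B$. To such a column we attach a sequence $\rho_j$. If $j$ is orthogonal, then $\rho_j$ consists of the positive terms of $\frac{c_j}{2}, \frac{c_j}{2}-1, \dots$. If $j$ is symplectic, then $\rho_j$ consists of the non-negative terms of $\frac{c_j}{2}-1, \frac{c_j}{2}-2, \dots$.

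For $a \in k^B$ we define $\gamma(a)$ to be the concatenation of the strings of length $c_i$ and centre $a_i$, for $i \in B$, and of the $\rho_j$, for $j$ free. In the Pfaffian case the extra coordinate of $a$ is assigned the length $2h+1$, and $\gamma(a)$ is the concatenation of the $|B|+1$ strings alone.

\subsection{Coordinates on the set of quantizations} \label{ss:coords}
For $\hbar \in k$, let $U_\hbar$ be the enveloping algebra of $\g$ with its bracket multiplied by $\hbar$. Let $\cQ_\hbar$ be the set of $\Gamma$-stable ideals $J \sub U_\hbar$ with $\gr J = I$. Thus $\cQ_1 = \Quant^\Gamma X$ and $I \in \cQ_0$.

Fix an ordered basis of $\g$, and let $\sigma : S \to U_\hbar$ be the resulting PBW isomorphism. Fix also a graded complement $C$ to $I$ in $S$, and homogeneous bases of $I$ and $C$. For $J \in \cQ_\hbar$ there is a unique linear map $\theta^J : I \to C$, strictly lowering degrees, such that $J = \{\sigma(f + \theta^J f) \mid f \in I\}$. We write $\theta^J_d$ for its component of degree $-d$.

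For $d \geq 1$, let $T_d^\Gamma$ be the space of $\Gamma$-equivariant $S$-module homomorphisms $I \to S/I \cong C$ of degree $-d$. Choose $\dim T_d^\Gamma$ matrix entries which restrict to a basis of the dual of $T_d^\Gamma$. Let $\kappa(J)$ be the list of these entries of $\theta_d^J$, over all $d$.

\begin{lemma} \label{L:kappa}
For each $\hbar$, the map $\kappa$ is injective on $\cQ_\hbar$.
\end{lemma}

\begin{proof}
Let $J \ne J'$ and let $d$ be minimal with $\theta_d^J \neq \theta_d^{J'}$. The natural map $J \to U_\hbar/J'$ sends $\sigma(f + \theta^J f)$ to the image of $\sigma(\theta^J f - \theta^{J'} f)$. It is therefore an equivariant homomorphism of left modules which lowers filtration degrees by $d$. Its associated graded map is $\theta^J_d - \theta^{J'}_d$. So this difference is a nonzero element of $T_d^\Gamma$, and $\kappa(J) \ne \kappa(J')$.
\end{proof}

\section{On first order deformations of orbit closures} \label{S:tangent}

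This section is devoted to the following theorem.

\begin{theorem} \label{T:tangent}
We have $\dim T_d^\Gamma \le b_d$ for all $d$. If $G = \OO(V)$, and $\lambda$ has an odd part and is not Pfaffian, then $T_d^{\SO(V)} = T_d^G$.
\end{theorem}

\subsection{Normal vectors}
Let $\nu \in T_d^\Gamma$. For $x \in \O$ there is $\nu_x \in \g$, unique modulo $[\g,x]$, such that $\nu(f)(x) = df_x(\nu_x)$ for all $f \in I$. Since $\O$ is a dense $\Gamma$-orbit in the reduced variety $X$, the class of $\nu_e$ determines $\nu$. Hence so does the linear form
$$
\xi : \End_{k[e]}(V) \to k, \qquad \xi(y) = \tr(\nu_e y).
$$
This form is $\Gamma^e$-invariant, so it vanishes on $[\g^e,\g^e]$. It also satisfies $\xi(y^*) = -\xi(y)$.

Let $\Z$-weights be taken for the cocharacter of $G$ which acts on $M_m t^i$ with weight $2i+1-m$. The element $e$ has weight $2$, and $\nu_x$ is homogeneous of degree $1-d$ in $x$. So $\xi$ is supported in weight $2(d-1)$.

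For $x \in \g$ and $u,v \in \ker x^r$, the endomorphism
$$
y_{u,v} : w \mapsto \sum_{i=0}^{r-1} \langle x^i w, v\rangle\, x^{r-1-i}u
$$
commutes with $x$. For $\zeta \in \g$, the derivative of $\langle x^r u, v\rangle$ with respect to $x$ in the direction $\zeta$ is
\begin{equation} \label{e:derivative}
\sum_{i=0}^{r-1} \langle x^i \zeta x^{r-1-i} u, v \rangle = \tr(\zeta\, y_{u,v}).
\end{equation}

\begin{lemma} \label{L:xi}
Let $\nu \in T_d^G$. In terms of \eqref{e:normal}, the form $\xi$ vanishes on the off-diagonal blocks. On $\End(M_m)t^s$ it vanishes unless $s = d-1$, when it is $\xi_m \tr$ for a scalar $\xi_m$. We put $\xi_m = 0$ if $m < d$. If $d$ is odd, then $\nu=0$. If $m - m' < d$, then $\xi_m = \xi_{m'}$.
\end{lemma}

\begin{proof}
The group $G^e$ contains $\prod_m G(M_m)$. Invariance under the elements $-1 \in G(M_m)$ kills the off-diagonal blocks. Each $M_m$ is an irreducible $G(M_m)$-module, so Schur's lemma and the weight condition give the form of $\xi$ on the diagonal blocks. Since $(\alpha t^s)^* = (-1)^s \alpha^* t^s$, the identity $\xi(y^*) = -\xi(y)$ shows that $\xi=0$ when $d$ is odd.

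Suppose that $m-m' < d$. There is nothing to prove if $m'=0$. Otherwise choose $\alpha : M_{m'} \to M_m$ and $\beta : M_m \to M_{m'}$ with $\tr(\alpha\beta) = 1$. Let $\phi = \alpha t^{m-m'}$ and $\psi = \beta t^{d-1-m+m'}$ be the corresponding maps between the two summands of \eqref{e:normal}. Then $[\phi - \phi^*, \psi - \psi^*] = [\phi,\psi] - [\phi,\psi]^*$. So $0 = \xi([\phi,\psi]) = \xi_m - \xi_{m'}$.
\end{proof}

\subsection{The obstruction at a branching part} \label{ss:curve}
The following example shows why a branching part costs one deformation.

\begin{exa}
For $\lambda = (2,2)$ in $\so_4 \cong \mathfrak{sl}_2 \oplus \mathfrak{sl}_2$, the variety $X$ is the union of the two nilpotent cones. Deforming both cones by the same amount gives an $\OO_4$-invariant normal field $\nu$ on $\O$. The Pfaffian lies in $I$, and its derivative along $\nu$ takes opposite nonzero constant values on the two cones. This function does not extend over the origin, so $\nu$ does not deform $X$.
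\end{exa}

In general, let $m$ be branching. Then $m$ has even multiplicity, as does $m'$ if it is nonzero. So we can write $V = (L \oplus L^*) \perp V''$, where $L$ and $L^*$ are dual isotropic subspaces of dimension $m+m'$. We can also choose a nilpotent $e'' \in \g(V'')$ whose Jordan type is $\lambda$ with $m,m,m',m'$ removed.

Take a basis $v_0,\dots,v_{m-2},w_0,\dots,w_{m'}$ of $L$, with dual basis $v_i^*, w_j^*$ of $L^*$. For $\tau \in k$, let $x(\tau) \in \g$ preserve $L$ and $L^*$, act on $V''$ as $e''$, and act on $L$ by
$$
v_0 \mapsto v_1 \mapsto \dots \mapsto v_{m-2} \mapsto \tau w_{m'}, \qquad w_0 \mapsto w_1 \mapsto \dots \mapsto w_{m'} \mapsto 0.
$$
Its Jordan type on $L$ is $(m,m')$ for $\tau \neq 0$, and $(m-1,m'+1)$ for $\tau = 0$. Hence $x(\tau) \in \O$ for $\tau \ne 0$, and $x(0) \in X$.

The form $\langle x(0)^{m'}\cdot\,,\cdot\rangle$ is symmetric. So there is $g \in G^{x(0)}$ which interchanges $w_0$ and $w_{m'}^*$, and which fixes $V''$ and all the $v_i$ and $v_i^*$ pointwise. It has determinant $(-1)^{m'+1}$.

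\begin{lemma} \label{L:obstruction}
Let $m$ be branching, let $d = m-m'$ and let $\nu \in T_d^G$. If $\xi_{m_1} = 0$ for all $m_1 < m$, then $\xi_m = 0$.
\end{lemma}

\begin{proof}
Put $r = m'+1$. For $x \in \g$ the form $\beta_x = \langle x^r \cdot\,,\cdot\rangle$ is alternating. For $x \in \O$ its radical is $\ker x^r$, and we write $\dot\beta_x$ for the restriction to $\ker x^r$ of the derivative of $\beta_x$ along $\nu_x$.

We first compute $\dot\beta_e(u,v) = \xi(y_{u,v})$. Only the diagonal blocks indexed by parts $m_1 \geq m$ can contribute. If $u = u_0t^{m_1-r+i}$ and $v = v_0t^{m_1-r+j}$ lie in such a summand, then $y_{u,v} = \pm (\cdot\,,v_0)_{m_1} u_0\, t^{m_1-r+i+j}$. The exponent equals $d-1 = m-r$ only when $m_1=m$ and $i=j=0$. It follows that, for a fixed sign,
\begin{equation} \label{e:betadot}
\dot\beta_x(x^{d-1}\tilde u + w, v) = \pm\xi_m \langle x^{m'} \tilde u, v\rangle \quad \text{for } \tilde u \in \ker x^m,\ w \in \ker x^{m'},\ v \in \ker x^r .
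\end{equation}
We have checked this at $x=e$, and it holds on all of $\O$ by equivariance.

Let $f(x)$ be the Pfaffian of $\beta_x$ on the vectors
$$
v_0,\dots,v_{d-2},\quad v^*_{m'+1},\dots,v^*_{m-2},\ w^*_{m'},\quad w_0,\ v^*_{m'},
$$
together with a basis of a complement to $\ker (e'')^r$ in $V''$. There are $n_r+2$ vectors in all, so $f \in I$.

Let $x = x(\tau)$ with $\tau \neq 0$. The vectors $w_0$ and $v^*_{m'}$ lie in the radical of $\beta_x$. The Pfaffian on the other vectors is $c\tau$ for a constant $c \ne 0$. Also $w_0 - x^{d-1}(\tau^{-1}v_0) \in \ker x^{m'}$, so \eqref{e:betadot} gives $\dot\beta_x(w_0,v_{m'}^*) = \pm\xi_m\tau^{-1}$. Therefore $\nu(f)(x(\tau)) = \pm c\, \xi_m$. Since $\nu(f)$ is regular on $X$, this also holds at $\tau=0$.

The element $g$ transposes two of the chosen vectors and fixes the others, so $g \cdot f = -f$. As $g$ fixes $x(0)$, we get $\nu(f)(x(0)) = 0$. Hence $\xi_m=0$.
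\end{proof}

\subsection{Proof of Theorem~\ref{T:tangent}}
Let $\nu \in T_d^G$ be nonzero, so that $d$ is even. Let $m$ be the smallest part with $\xi_m \neq 0$. Lemma~\ref{L:xi} gives $m-m' \ge d$, and Lemma~\ref{L:obstruction} shows that the inequality is strict if $m$ is branching. By \eqref{e:count} we have $b(c_m) \ge d/2$. So $\nu$ is determined by the $\xi_m$ with $b(c_m) \ge d/2$. The number of these is the number of degrees of $W_\lambda$ equal to $d$. This proves the theorem for $\Gamma=G$.

Now let $G = \OO(V)$ and suppose that $\lambda$ has an odd part. Then $T_d^{\SO(V)} = T_d^G \oplus T_d^-$, where $G$ acts on $T_d^-$ by the determinant. The degrees of $W({\sf D}_{q+1})$ are those of $W({\sf B}_q)$ together with $q+1$. So it suffices to prove that $T_d^-$ vanishes unless $\lambda$ is Pfaffian and $d = q+1$, and that it then has dimension at most $1$. We may assume that $\dim V$ is even, as otherwise $-1 \in G$ has determinant $-1$ and acts trivially on $\g$.

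Let $0 \ne \nu \in T_d^-$. Split $V$ orthogonally into single Jordan blocks of odd size and pairs of blocks of even size. The element acting by $-1$ on one summand, and trivially on the others, multiplies $\xi$ by $-1$ exactly when that summand has odd dimension. It follows that there are exactly two odd blocks $V_\alpha$ and $V_\beta$, of sizes $r_1 \geq r_2$ say, and that $\xi$ is supported on the homomorphisms between them.

The space $\Hom_{k[e]}(V_\alpha,V_\beta)$ has a basis of elements $t^j\psi$, where $\psi$ sends generator to generator. For $j \ge 1$, the element $t^j\psi - (t^j\psi)^*$ is the commutator of $e|_{V_\beta}$ with $t^{j-1}\psi - (t^{j-1}\psi)^*$. So $\xi(t^j\psi)=0$, and $\nu$ is determined by $\xi(\psi) \neq 0$. As $\psi$ has weight $r_1-r_2$, we get $d = (r_1-r_2)/2+1$.

Suppose that some part lies strictly between $r_1$ and $r_2$. Then $\psi = \psi_2\psi_1$ factors through a third summand, and $\psi-\psi^* = [\psi_2-\psi_2^*,\psi_1-\psi_1^*]$. This contradicts $\xi(\psi) \ne 0$. To conclude that $\lambda$ is Pfaffian, it remains to show that there is no branching part.

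Suppose that $m$ is branching. Use the notation of \S\ref{ss:curve}, with $e = x(1)$ and $V_\alpha \oplus V_\beta \sub V''$. We can choose $\nu_e = \zeta \in \g(V_\alpha \oplus V_\beta)$. The $x(\tau)$ with $\tau \neq 0$ are conjugate under $\GL(L) \sub \SO(V)$, which fixes $\zeta$. So $\nu(f)(x(\tau)) = df_{x(\tau)}(\zeta)$ for all $f \in I$ and $\tau \ne 0$, and hence also for $\tau=0$. The element $g$ fixes $x(0)$ and $\zeta$, and it has determinant $-1$. Therefore $df_{x(0)}(\zeta) = 0$ for all $f \in I$.

Since $r_2$ does not lie strictly between $m'$ and $m$, the matrix $x(0)^{r_2}$ has rank $n_{r_2}$. Take for $f$ the minors of $x^{r_2}$ of size $n_{r_2}+1$. By \eqref{e:derivative} we get $\tr(\zeta y_{u,v}) = 0$ for all $u,v \in \ker x(0)^{r_2}$. Let $u$ be the generator of $V_\beta$, and let $v$ be $t^{r_1-r_2}$ times the generator of $V_\alpha$. Then $y_{u,v}$ is a nonzero multiple of $\psi$. This gives $\xi(\psi)=0$, a contradiction. \qed

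\section{The Kraft--Procesi variety and an integral form of the orbit closure} \label{S:KP}

For $p>0$, let $R$ be the ring of Witt vectors of $k$ and let $K$ be its field of fractions. For $p=0$, let $R=K=k$. We take all bilinear forms to be split over $R$. Thus $G$ and $\g$ have $R$-forms, and there is an orbit closure of Jordan type $\lambda$ over $\bar K$.

\begin{theorem} \label{T:integral}
There is a homogeneous ideal $I_R \sub S(\g_R)$, with $S(\g_R)/I_R$ free over $R$, whose base changes to $k$ and to $\bar K$ are the vanishing ideals of the orbit closures of type $\lambda$.
\end{theorem}

\subsection{The variety}
Let $V_0=V$. For $i \geq 1$, let $V_i$ be a space of dimension $n_i$, with a symmetric form if $i$ is orthogonal and an alternating form otherwise. Put $G_i = G(V_i)$, $\g_i = \g(V_i)$, and
$$
H = \prod_{i=1}^{\ell-1} G_i, \qquad M = \bigoplus_{i=1}^{\ell-1} \Hom(V_i,V_{i-1}).
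$$
We write points of $M$ as $(A_i)$, with $A_\ell = 0$. We have $A_i^{**} = -A_i$, and $\omega(A,A') = \sum_i \tr(A_iA_i'^*)$ is a symplectic form on $M$. The moment map for $G \times H$ has components
$$
\Theta = A_1A_1^*, \qquad \mu_i = A_{i+1}A_{i+1}^* - A_i^*A_i \quad (1 \le i < \ell).
$$
Let $Z$ be the scheme defined by the $\mu_i$. For $p=0$, the next lemma and Proposition~\ref{P:quotient} are in \cite{KP}. See also \cite{XS} for $p>2$. We include proofs.

\begin{lemma} \label{L:ci}
The scheme $Z$ is a reduced complete intersection of codimension $\dim H$ in $M$, and $\O \sub \Theta(Z) \sub X$.
\end{lemma}

\begin{proof}
On $Z$ we have $\Theta^j = A_1\cdots A_jA_j^*\cdots A_1^*$. So $\Theta(Z) \sub X$ by \eqref{e:closure}, and all the $A_j$ are injective on $Z^\circ := \Theta^{-1}(\O) \cap Z$. A point of $Z$ over $e$ amounts to a choice of isometries from the $V_j$ to the spaces $e^jV$, equipped with the forms induced by $\pm\langle e^j\cdot\,,\cdot\rangle$. Hence the fibres of $Z^\circ \to \O$ are free $H$-orbits. Injectivity of the $A_j$ also shows that points of $Z^\circ$ have trivial stabilizer in $\h$, so $(\mu_i)$ is a submersion there. Thus $Z^\circ$ is smooth of dimension $\dim M - \dim H$, and $\dim \O = \dim M - 2\dim H$.

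On $Z$ all the operators $x_i := A_{i+1}A_{i+1}^*$ are nilpotent. So the pairs $(A_i,A_i^*)$ lie in finitely many orbits of $\GL(V_{i-1}) \times \GL(V_i)$, and these orbits are separable. Partition the set $Z$ according to these orbits, and let $Y$ be one of the resulting reduced locally closed subvarieties. A tangent vector to $Y$ has components $\dot A_i = \zeta_iA_i - A_i\eta_i$. On replacing $\zeta_i$ and $\eta_i$ by their skew-adjoint parts, we may assume that $\zeta_i \in \g_{i-1}$ and $\eta_i \in \g_i$. For two such vectors a direct calculation gives
$$
\omega(\dot A, \dot A') = \sum_i \big( (x_{i-1},[\zeta_i,\zeta_i']) - (x_i,[\eta_i,\eta_i']) \big).
$$
We have $[\eta_i,x_i] = \dot x_i = [\zeta_{i+1},x_i]$. So the sum telescopes to $(x_0,[\zeta_1,\zeta_1'])$.

Hence $\omega$ has rank at most $\dim G\cdot x_0$ on the tangent space of $Y$. It follows that $\dim Y \le \frac12(\dim M + \dim G \cdot x_0)$. If $x_0 \notin \O$, this is less than $\dim M - \dim H$. Every component of $Z$ has dimension at least $\dim M - \dim H$, so $Z^\circ$ is dense. Therefore $Z$ is a generically smooth complete intersection, and so it is reduced.
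\end{proof}

\subsection{Invariants}

\begin{lemma} \label{L:FFT}
The homomorphism $k[\g_{i-1}] \to k[\Hom(V_i,V_{i-1})]^{G_i}$ given by $A \mapsto AA^*$ is surjective, and its kernel is good for $G_{i-1}$.
\end{lemma}

\begin{proof}
Surjectivity is the first fundamental theorem of \cite{DP}. View $A$ as a list of $n_{i-1}$ vectors in $V_i$, and $AA^*$ as their Gram matrix. The homomorphism is then a map of polynomial $\GL_{n_{i-1}}$-modules. Let $N$ be its kernel, and let $\pi$ be the saturated set of partitions with more than $n_i$ parts.

The Gram matrices of $n_i$ vectors in $V_i$ are dense among the symmetric, respectively alternating, matrices of that size. So every weight of $N$ has more than $n_i$ nonzero coordinates, and $N \sub O_\pi(k[\g_{i-1}])$. By the Cauchy filtration, the socle of $k[\Hom(V_i,V_{i-1})]$ has no highest weight in $\pi$. This gives the reverse inclusion. Now apply \S\ref{ss:good}.
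\end{proof}

\begin{prop} \label{P:quotient}
The map $\Theta$ induces an isomorphism $k[X] \to k[Z]^H$.
\end{prop}

\begin{proof}
The modules $k[M]$ and $S(\h)$ are good for $G \times H$. Induction on $r \geq 1$, using the exact sequence
$$
0 \to \Lambda^r\h \to \Lambda^{r-1}\h \otimes \h \to \dots \to S^r\h \to 0,
$$
shows that $H^j((G \times H)^\circ, \Lambda^r\h \otimes N) = 0$ for $j \ge r$ and all good $N$. By Lemma~\ref{L:ci}, the ideal of $Z$ has a Koszul resolution with $\Lambda^r\h \otimes k[M]$ in homological degree $r-1$. So this ideal is good.

Let $F_i$ be the polynomial ring in the entries of $A_1,\dots,A_i$. Let $E_i$ be the ring of invariants of $G_{i+1} \times \dots \times G_{\ell-1}$ in $k[Z]$. We claim that for $i \geq 1$ the map $F_i \to E_i$ is surjective, with kernel good for $G_0 \times \dots \times G_i$. We have just proved this for $i = \ell-1$.

Assume the claim for $i$. Taking $G_i$-invariants and using Lemma~\ref{L:FFT}, we see that the composite
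$$
\Psi : F_{i-1} \otimes k[\g_{i-1}] \to F_i^{G_i} \to E_{i-1}
$$
is surjective with good kernel. Suppose that $i>1$. As $\mu_{i-1}$ vanishes on $Z$, the map $\Psi$ factors through the equivariant retraction onto $F_{i-1}$ given by substituting $A_{i-1}^*A_{i-1}$ for the point of $\g_{i-1}$. So $F_{i-1} \to E_{i-1}$ is surjective, and its kernel is a direct summand of $\ker\Psi$. This proves the claim.

For $i=1$, the map $\Psi$ is a surjection $k[\g] \to k[Z]^H$. Its kernel is $I$ by Lemma~\ref{L:ci}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:integral}]
We may assume that $p>0$. The components of the $\mu_i$ form a regular sequence modulo $p$, so $R[Z]$ is free over $R$. The submodule $R[Z]^H$ is saturated, so its reduction embeds in $k[Z]^H$. By Proposition~\ref{P:quotient} and Nakayama's lemma in each degree, the map $S(\g_R) \to R[Z]^H$ is surjective, and $R[Z]^H$ reduces to $k[X]$. Let $I_R$ be its kernel. The statement over $\bar K$ is Proposition~\ref{P:quotient} for that field.
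\end{proof}

\section{A family of quantizations} \label{S:family}

We choose the basis of $\g$, the complement $C$ and the bases in \S\ref{ss:coords} over $R$. This is possible by Theorem~\ref{T:integral}.

\begin{prop} \label{P:family}
There are ideals $J(a,\hbar) \in \cQ_\hbar$, for $(a,\hbar) \in \a \times k$, with the following properties.
\begin{enumerate}
\item[{\em (a)}] The entries of $\theta_d^{J(a,\hbar)}$ are homogeneous polynomials of degree $d$ in $(a,\hbar)$. For $p>0$ they are the reductions of the corresponding polynomials for $\bar K$, which have coefficients in $R$.
\item[{\em (b)}] The ideal $J(a,1)$ has central character $\gamma(a)$.
\item[{\em (c)}] If $J(a,0) = I$, then $a=0$.
\end{enumerate}
\end{prop}

We first construct the family over $K$, and then reduce it. The variables $\hbar$ and $a_i$ and the elements of $\g$ have degree $1$. Linear functions on $M$ have degree $\frac12$.

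\subsection{Twisted differential operators} \label{ss:TDO}
We recall the following from \cite{BB}. Let $P$ be a parabolic subgroup of a connected reductive group $L$ in characteristic zero. Suppose that the moment map of $T^*(L/P)$ is birational onto a normal variety $Y$. Let $\cD$ be the Rees algebra of the global sections of the universal sheaf of twisted differential operators on $L/P$.

The structure sheaf of $T^*(L/P)$ has no higher cohomology. So $\cD$ is graded and free over the polynomial ring in $\hbar$ and the twisting parameters, and its quotient by these variables is $K[Y]$. At $\hbar=1$, its specializations are the quotients of the enveloping algebra by the annihilators of the scalar generalized Verma modules.

We apply this for $i \in B$ to the Lagrangian Grassmannian of the symplectic space $V_{i-1} \oplus V_{i+1}$, which has dimension $2n_i$. Here $Y$ is the normal variety
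$$
Y_i = \{y \in \sp(V_{i-1} \oplus V_{i+1}) \mid y^2=0\}.
$$
We obtain an algebra $\cD_i$ over $K[a_i,\hbar]$. We normalize $a_i$ so that the generalized Verma module has highest weight $(\upsilon,\dots,\upsilon)$, where $\upsilon = a_i - \frac{n_i+1}{2}$.

By the Harish-Chandra isomorphism, we identify $U(\g_j)^{G_j}$ with the ring of polynomials invariant under signed permutations. For $z$ in this ring and a sequence $\delta$, we write $z[\delta]$ for the polynomial in fewer variables obtained by substituting $\delta$ for some of the variables.

\begin{lemma} \label{L:block}
Let $z \in U(\g_{i-1})^{G_{i-1}}$, and let $\delta$ be the string of length $c_i$ and centre $a_i$. Then $z$ and $z[\delta] \in U(\g_{i+1})^{G_{i+1}}$ have the same image in $\cD_i$ at $\hbar=1$.
\end{lemma}

\begin{proof}
By freeness over $K[a_i]$, we may assume that $\upsilon \notin \frac12\Z$. Choose Lagrangians $L_1 \sub V_{i-1}$ and $L_2 \sub V_{i+1}$, of dimensions $d_1$ and $d_2$. Then $d_1+d_2 = n_i$ and $d_1-d_2 = c_i$. We use the parabolic subalgebra which stabilizes $L_1 \oplus L_2$.

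Its generalized Verma module is free of rank one over $S(S^2L_1^*) \otimes S(S^2L_2^*) \otimes S(L_1^* \otimes L_2^*)$. Filter it by the degree in the last factor. This is a filtration by $\g_{i-1} \oplus \g_{i+1}$-submodules. Its layers are sums of generalized Verma modules, one for each partition $\nu$ with at most $d_2$ parts. The highest weights of the module indexed by $\nu$ are
$$
(\upsilon,\dots,\upsilon,\upsilon-\nu_{d_2},\dots,\upsilon-\nu_1) \quad \text{and} \quad (\upsilon-\nu_{d_2},\dots,\upsilon-\nu_1).
$$
After adding $\rho$, the first weight is the concatenation of $\delta$ and the second. So $z - z[\delta]$ kills each of these modules.

Since $\upsilon \notin \frac12\Z$, these modules have distinct central characters for $\g_{i+1}$, and so the filtration splits. Hence $z - z[\delta]$ kills the generalized Verma module, on which the specialization of $\cD_i$ acts faithfully.
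\end{proof}

For a free column $j$ we use the Weyl algebra of $\Hom(V_j,V_{j-1})$ instead. It receives homomorphisms from $U(\g_{j-1})$ and $U(\g_j)$. The analogue of Lemma~\ref{L:block} is the correspondence of infinitesimal characters for dual pairs \cite{Pr}: the elements $z \in U(\g_{j-1})^{G_{j-1}}$ and $z[\rho_j] \in U(\g_j)^{G_j}$ have the same image in this Weyl algebra.

\subsection{The family in characteristic zero} \label{ss:charzero}
First let $\Gamma = G$. Write $H = H_B \times H'$, where $H_B = \prod_{i \in B} G_i$. Let $\cA$ be the tensor product over $K[\hbar]$ of the $\cD_i$, for $i \in B$, and the homogenized Weyl algebras of the free columns. It is graded and free over $K[a,\hbar]$. The group $G \times H'$ acts on it, with a quantum comoment map.

For $i \in B$, regard $(A_i,A_{i+1}^*)$ as one map $N : V_i \to V_{i-1} \oplus V_{i+1}$. Then $N^*N = -\mu_i$, and the diagonal blocks of $NN^*$ are $A_iA_i^*$ and $-A_{i+1}^*A_{i+1}$. Proposition~\ref{P:quotient}, applied to the partition with two columns of length $n_i$, identifies $K[Y_i]$ with the $G_i$-invariant functions on $\{N^*N=0\}$. No two elements of $B$ are consecutive, so
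$$
\cA/(a,\hbar) \cong \big(K[M]/(\mu_i : i \in B)\big)^{H_B}.
$$
This isomorphism is compatible with the comoment maps.

Taking $H_B$-invariants is exact. So by Lemma~\ref{L:ci}, the components of the remaining $\mu_i$ form a regular sequence in $\cA/(a,\hbar)$, with quotient $K[Z]^{H_B}$. The Chevalley--Eilenberg complex $\cA \otimes \Lambda\h'$ reduces modulo $(a,\hbar)$ to the Koszul complex of this sequence. Therefore $\cA/\cA\h'$ is free over $K[a,\hbar]$. So is its summand
$$
\cM := (\cA/\cA\h')^{H'}, \qquad \text{and} \qquad \cM/(a,\hbar)\cM = K[Z]^H = K[X].
$$
By the graded Nakayama lemma, the images of the basis elements of $\sigma(C)$ form a basis of $\cM$ over $K[a,\hbar]$. Let $J(a,\hbar)$ be the annihilator in $U_\hbar$ of the image of $1$ in the specialization of $\cM$. This is a $G$-stable left ideal, hence a two-sided ideal. It lies in $\cQ_\hbar$, and the entries of $\theta_d^{J(a,\hbar)}$ are homogeneous polynomials of degree $d$.

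Now set $\hbar=1$. For $j \geq 1$ with $j \notin B$, the Lie algebra $\g_j$ acts through two adjacent tensor factors of $\cA$. The sum of these two actions kills $1 \in \cA/\cA\h'$. The antipode fixes $U(\g_j)^{G_j}$, so an element of this ring acts on $1$ in the same way through either factor. Applying Lemma~\ref{L:block} and its analogue along the columns, we find that $J(a,1)$ has central character $\gamma(a)$.

In the Pfaffian case we take $\cM$ to be the algebra $\cD$ of \S\ref{ss:TDO}, for a parabolic subgroup of $\SO(V)$ with Levi factor
$$
\GL_{2h+2}^{(r_2-1)/2} \times \GL_{2h+1}^{q+1} \times \GL_{2h}^{(m-r_1-1)/2},
$$
where the last factor is omitted if $h=0$. The Richardson orbit has Jordan type $\lambda$ by \cite[\S7.3]{CM}. Its closure is normal, as $\lambda$ has no branching part. The centralizer of $e$ in $\SO(V)$ is generated by its identity component and $-1$, so the moment map is birational. The factors of the Levi subgroup match the lengths of the strings in $\gamma(a)$, and we use the centres of these strings as the twisting parameters. Then $J(a,\hbar)$ is defined as before and has the same properties.

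In both cases we can homogenize the statement about central characters. Let $z \in U(\g)^\Gamma$ have degree $j$, and let $z_\hbar \in U_\hbar$ be its homogenization. Then
\begin{equation} \label{e:central}
z_\hbar - \hbar^j f_z(\gamma(a/\hbar)) \in J(a,\hbar),
\end{equation}
where the second term is read as a homogeneous polynomial of degree $j$ in $(a,\hbar)$. Take $\hbar=0$ and let the symbol of $z$ run through the coefficients of the characteristic polynomial. We see that every matrix in the zero set of $J(a,0)$ has each $a_i$ as an eigenvalue. This gives (c), and proves Proposition~\ref{P:family} for $p=0$.

\subsection{Reduction modulo $p$}
Now let $p>0$. Let $\bar R$ be the valuation ring of $\bar K$; its residue field is $k$.

The filtered pieces of $U(\g)$ are good. So those of $U(\g_R)$ have $H^1(\Gamma_R,-)=0$, since these cohomology modules are finitely generated and vanish modulo $p$; see \cite[I.4, II.B]{Ja1}. Hence $U(\g_R)^\Gamma$ surjects onto $U(\g)^\Gamma$, and every invariant of $S(\g_R)$ is the symbol of an element of $U(\g_R)^\Gamma$. For $z \in U(\g_R)^\Gamma$, the polynomial in \eqref{e:central} has coefficients in $R$.

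Suppose that $I_R$ is generated in degrees at most $D$. We call $(a,\hbar)$, with coordinates in $\bar R$, {\em integral} if the entries of $\theta^{J(a,\hbar)}$ on $I_{\le D}$ lie in $\bar R$. In that case every homogeneous element of $I_{\bar R}$ is the symbol of an element of $J(a,\hbar)$ with coefficients in $\bar R$. By induction on degree, all entries of $\theta^{J(a,\hbar)}$ then lie in $\bar R$. Their reductions define a $\Gamma$-stable ideal over $k$ with associated graded ideal $I$. This ideal satisfies the reduction of \eqref{e:central}.

\begin{lemma} \label{L:integral}
Every $(a,\hbar)$ with coordinates in $\bar R$ is integral.
\end{lemma}

\begin{proof}
Suppose that $(a,\hbar)$ is not integral. The entries are homogeneous of positive degree. So there is $s$ in the maximal ideal of $\bar R$ such that $(sa,s\hbar)$ is integral and some entry at this point is a unit. The reduction of $J(sa,s\hbar)$ is then a $\Gamma$-stable ideal $J_0 \sub S$ with $\gr J_0 = I$ and $J_0 \neq I$.

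By \eqref{e:central}, the ideal $J_0$ contains the coefficients of positive degree of the characteristic polynomial. Its zero set is therefore a union of nilpotent orbits, and so $\sqrt{J_0}$ is homogeneous. If $f \in \sqrt{J_0}$ is homogeneous, then a power of $f$ lies in $\gr J_0 = I$, and so $f \in I$. Hence $J_0 \sub I$. As $\gr J_0 = I$, we get $J_0=I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:family}]
It remains to treat $p>0$. By Lemma~\ref{L:integral}, the polynomials constructed in \S\ref{ss:charzero} take values in $R$ at all $R$-points. Since $k$ is infinite, their coefficients lie in $R$. Their reductions define ideals $J(a,\hbar) \in \cQ_\hbar$ satisfying (a) and \eqref{e:central}. Parts (b) and (c) follow from \eqref{e:central} as before.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and \ref{T:SO}} \label{S:proof}

\subsection{A finite morphism}
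Let $\phi_1,\dots,\phi_n \in k[a,\hbar]$ be the coordinates of $\kappa(J(a,\hbar))$. They are homogeneous, and by Theorem~\ref{T:tangent} at most $b_d$ of them are assigned the degree $d$. In particular $n \le \dim \a$.

\begin{prop} \label{P:finite}
We have $n = \dim\a$, and the degrees of the $\phi_j$ are the degrees of $W$. The morphism $\Phi = (\phi_1,\dots,\phi_n,\hbar) : \a \times k \to k^{n+1}$ is finite and surjective, of degree $|W|$.
\end{prop}

\begin{proof}
Suppose that $\Phi(a,\hbar)=0$. Then $\hbar=0$ and $\kappa(J(a,0)) = 0 = \kappa(I)$. So $J(a,0)=I$ by Lemma~\ref{L:kappa}, and $a=0$ by Proposition~\ref{P:family}(c). This forces $n \ge \dim \a$, so all the bounds in Theorem~\ref{T:tangent} are attained. The components of $\Phi$ form a homogeneous system of parameters. Hence $\Phi$ is finite and surjective, and its degree is the product of their degrees, which is $|W|$.
\end{proof}

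\begin{prop} \label{P:invariant}
We have $k[\phi_1,\dots,\phi_n,\hbar] = k[a,\hbar]^W$.
\end{prop}

\begin{proof}
We first show that all entries of $\theta^{J(a,\hbar)}$ are $W$-invariant. By Proposition~\ref{P:family}(a), we may assume for this that $p=0$. There is a Zariski dense set of $a \in \a$ such that $1$ and the coordinates of $a$ are linearly independent over $\Q$, and such that the fibre of $\Phi$ through $(a,1)$ has $|W|$ points.

Let $(a',1)$ lie in such a fibre. Then $J(a',1) = J(a,1)$ by Lemma~\ref{L:kappa}. So $\gamma(a')$ and $\gamma(a)$ differ by a signed permutation. In particular, $1$ and the coordinates of $a'$ are also linearly independent over $\Q$. Sort the irrational entries of $\pm\gamma(a)$ into classes modulo $\Q$. Each class is a single string, so we recover the centres $\pm a_i$ together with the lengths of their strings. The same holds for $a'$. Thus $a'$ is obtained from $a$ by a signed permutation preserving these lengths. In the Pfaffian case the product of the entries of $\gamma(a)$ is also determined by the central character. This shows that an even number of the strings of odd length change sign.

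In both cases $a' \in Wa$. Counting points, we see that the fibre is $Wa \times \{1\}$. So $J(wa,1) = J(a,1)$ for all $w \in W$. The invariance follows by density and homogeneity.

For any $p \neq 2$ we now have $k[\phi_1,\dots,\phi_n,\hbar] \sub k[a,\hbar]^W$. By Proposition~\ref{P:finite}, these are polynomial rings with generators of the same degrees. So they are equal.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{T:main} and \ref{T:SO}]
Put $J(a) = J(a,1)$. By Proposition~\ref{P:invariant}, the map $a \mapsto \kappa(J(a))$ induces a bijection $\a/W \to k^n$. By Lemma~\ref{L:kappa}, the map $\kappa : \Quant^\Gamma X \to k^n$ is injective. It follows that every element of $\Quant^\Gamma X$ is some $J(a)$, and that $J(a)=J(a')$ if and only if $a' \in Wa$. Together with Proposition~\ref{P:family}(b), this proves Theorem~\ref{T:main} and Theorem~\ref{T:SO}(b).

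In the situation of Theorem~\ref{T:SO}(a), we have $T_d^{\SO(V)} = T_d^G$ by Theorem~\ref{T:tangent}. So the proof of Lemma~\ref{L:kappa} shows that $\kappa$ is injective on $\Quant^{\SO(V)}X$. It already maps the subset $\Quant^G X$ onto $k^n$, so the two sets are equal.
\end{proof}

We end with an application. We say that a quantization has {\em nilpotent $p$-support} if all of its simple modules have nilpotent $p$-character. These quantizations are singled out in \cite{ATW} in connection with \cite{BK}.

\begin{cor}
In the setting of Theorem~\ref{T:main}, let $p>2$. The quantization $U(\g)/J(a)$ has nilpotent $p$-support if and only if $a \in \F_p^B$. The number of such quantizations of $X$ is
$$
\prod_c \binom{(p-1)/2 + b(c)}{b(c)}.
$$
\end{cor}

\begin{proof}
Up to conjugacy, a simple $U(\g)$-module is a quotient of a baby Verma module. Its $p$-character is nilpotent exactly when the highest weight has coordinates in $\F_p$; see \cite{Ja3}. For a module killed by $J(a)$, this highest weight plus $\rho$ is a signed permutation of $\gamma(a)$. The coordinates of $\gamma(a)$ lie in $\F_p$ if and only if those of $a$ do. The formula counts the $W_\lambda$-orbits on $\F_p^B$.
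\end{proof}

\end{document}
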